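\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Xset}{\mathcal{X}}
\newcommand{\Xs}{\mathbb{X}}
\newcommand{\Reeb}{\mathrm{R}}
\newcommand{\Map}{\mathrm{M}}
\newcommand{\Dg}{\mathrm{Dg}}
\newcommand{\ADg}{\overline{\mathrm{Dg}}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\disth}{d_{\rm H}}
\newcommand{\dper}{d_{\Delta}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
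\newtheorem{defin}[thm]{Definition}

\title{The limit distribution of Mapper\\ and the validity of the bottleneck bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the asymptotic distribution of the 1-dimensional Mapper, seen as an estimator of the Reeb graph of a smooth filter on a manifold, when its parameters are tuned with the rule of Carri\`ere, Michel and Oudot. The limit is explicit and depends neither on the sampling density nor on the dimension. We use it to answer their question on the validity of the bottleneck bootstrap. If the parameters are tuned again on each resample, then the bootstrap region of level $1-\alpha$ is asymptotically valid whenever $\alpha<(1-2g)/(2-2g)$, where $g$ is the gain, and this threshold is sharp. If the parameters are frozen, the coverage tends to zero, and it can also tend to zero for a filter that is only Lipschitz. For Morse filters, we then give a recentered bootstrap whose coverage tends to $1-\alpha$ for every level, gain and dimension, including when the filter is estimated from the data at the parametric rate.
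\end{abstract}

\section{Introduction}

Exploratory methods return a picture of the data, and the user has to decide which parts of this picture to believe. In Topological Data Analysis (TDA), a widely used picture is the Mapper of~\cite{Singh07}. Given a point cloud and a real-valued {\em filter} function, Mapper cuts the data into overlapping slices according to the filter values, clusters each slice, and joins the clusters that share a point. The output is a graph which estimates the {\em Reeb graph} of the filter on the underlying space. Its loops and flares are read as subpopulations, and scientific conclusions are drawn from them, see e.g.~\cite{Lum13,Nielson15}. It is thus important to know how far this graph can be from its target.

The statistical study of this question began with~\cite{Carriere18}. These authors gave a data-driven rule for the parameters of Mapper, and proved that it achieves the minimax rate, up to logarithms, over filters with a given modulus of continuity. They also derived confidence regions from their approximation inequality, but found them too large to be interpreted on their datasets. Their experiments rely instead on the {\em bottleneck bootstrap} of~\cite{Chazal18}, whose validity for Mapper they left as an open problem.

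Later work has bounded the error of Mapper in other metrics and models \citep{Brown21,Carriere22,Oulhaj25}, and that of Reeb graphs of thickened samples \citep{Bjerkevik25}. The closest work to ours is~\cite{Pegoraro26}, which builds confidence regions in the interleaving distance with sharper constants, and which reports the bootstrap problem as still open. These results are upper bounds, and the associated confidence regions come from a worst-case stability inequality. To our knowledge, no limit distribution and no asymptotically exact confidence region was known for Mapper. There is also reason to be wary of the bootstrap. The proof of~\cite{Chazal18} rests on the Gaussian fluctuations of a kernel density estimator, whereas Mapper ignores repeated points, and the ordinary bootstrap can fail for topological statistics with this property \citep{Roycraft23}.

The goal of this article is to find the limit distribution of Mapper and to settle the bootstrap problem. We work on a closed manifold of any dimension $d$, with a class of smooth filters that contains the Morse functions. Our results are the following.
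\begin{itemize}
\item The error of Mapper, divided by its resolution, converges in distribution. The limit is the image of the uniform measure on a torus, and it depends only on the gain $g$, the origin of the cover and the persistence diagram of the Reeb graph (Theorem~\ref{thm:limit}).
\item When the parameters are tuned again on each resample, the bottleneck bootstrap is asymptotically valid, and in fact conservative, for $\alpha<(1-2g)/(2-2g)$. It can fail as soon as $\alpha$ exceeds this value. When the parameters are frozen, its coverage tends to zero (Theorem~\ref{thm:boot}). Smoothness cannot be weakened to Lipschitz continuity (Proposition~\ref{prop:kink}).
\item For Morse filters, a recentered bootstrap has asymptotic coverage exactly $1-\alpha$, for all $\alpha$, $g$ and $d$ (Theorem~\ref{thm:exact}). This remains true for inferred filters such as principal components (Theorem~\ref{thm:inferred}).
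\end{itemize}

The mechanism is not a central limit theorem. For a smooth filter, Mapper typically recovers the structure of the Reeb graph, and its only error is to round the critical values to the grid of the cover. The resolution is random, and its relative fluctuations tend to zero. However, they accumulate over the many intervals that separate two critical values, and we prove that this is enough to make the position of the grid equidistributed, independently across bootstrap resamples (Theorem~\ref{thm:equi}). This is the main technical step. It is delicate because the resolution is a maximum over pairs of points, computed at a scale which is itself a maximum over the same points, and because all resamples use the same data.

Section~\ref{sec:approx} recalls the background and gives an exact formula for the signature of Mapper. Section~\ref{sec:limit} states the limit distribution, and Section~\ref{sec:conf} applies it to confidence sets. Proofs are gathered in Appendix~\ref{sec:proofs}.

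\section{Mapper as a rounding of the Reeb graph}\label{sec:approx}

\subsection{Background and notation}

\paragraph{Reeb graph.} Throughout, $\Xset$ is a smooth compact submanifold of $\R^D$, without boundary and of dimension $d\geq1$. Distances are Euclidean unless otherwise stated, and $\disth$ is the Hausdorff distance. The Reeb graph $\Reeb=\Reeb_f(\Xset)$ of a filter $f:\Xset\to\R$ is obtained by collapsing each connected component of each level set to a point. It is a finite multigraph when $f$ is of Morse type in the sense of~\cite{Carriere18}, and $f$ induces a height function on it.

\paragraph{Mapper.} Given a resolution $r>0$, a gain $g\in(0,\frac12)$ and an origin $o\in\R$, we cover $\R$ with the intervals
$$I_s=\left(c_s-\tfrac r2,\ c_s+\tfrac r2\right),\qquad c_s=o+sh,\qquad h=(1-g)r,\qquad s\in\Z.$$
Consecutive intervals overlap on a length $gr$. Let $\Xs\subset\Xset$ be a point cloud and let $\delta>0$. The {\em clusters} over $I_s$ are the connected components of the graph on $\Xs\cap f^{-1}(I_s)$ that joins points at distance at most $\delta$. The Mapper has one node at height $c_s$ for each cluster over $I_s$, and one edge for each pair of clusters that intersect. This is the version analyzed in~\cite{Carriere18}, where the position of the cover is left free.

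\paragraph{Signatures.} The extended persistence diagram $\Dg(G)$ of a graph $G$ with a height function \citep{Cohen09} records the homology of the sublevel sets of $G$, and then the homology of $G$ relative to its superlevel sets. It has one point for each connected component (type $\Ext_0$), loop ($\Ext_1$), downward branch ($\Ord_0$) and upward branch ($\Rel_1$). We call a coordinate of a point {\em ordinary} if it belongs to the sublevel part of the filtration, and {\em relative} otherwise. Thus both coordinates are ordinary in $\Ord_0$, both are relative in $\Rel_1$, and in $\Ext_0$ and $\Ext_1$ the first is ordinary and the second is relative.

The bottleneck distance $\dper$ is the smallest possible value of the largest $\ell_\infty$ displacement in a matching of two diagrams, where each point is matched to a point of the same type or to the diagonal. We apply $\dper$ to graphs through their diagrams.

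\paragraph{Regularity of the filter.} For $f$ of class $C^2$, we let $L=\max\|\nabla f\|$, and we let $H$ be the maximum of the operator norm of the Hessian. Both are computed on $\Xset$. The set of critical values is denoted by $\Crit(f)$.

\begin{defin}
A filter $f$ is {\em tame} if it is $C^2$, of Morse type and constant on no component of $\Xset$, if $\Crit(f)$ is finite, and if
$$\dist(f(x),\Crit(f))=o(\|\nabla f(x)\|)\quad\text{as }\|\nabla f(x)\|\to0.$$
\end{defin}

Morse functions are tame. So are Morse--Bott functions and, by the {\L}ojasiewicz gradient inequality, analytic functions on analytic manifolds, provided they are constant on no component. The set of {\em $\delta$-critical values} is
$$\Crit_\delta(f)=\left\{a\in\R\,:\,|a-f(z)|\leq H\delta^2\text{ for some $z$ with }\|\nabla f(z)\|\leq H\delta\right\}.$$
It lies within $o(\delta)$ of $\Crit(f)$ if $f$ is tame, and within $O(\delta^2)$ if $f$ is Morse.

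\subsection{An exact formula for the signature of Mapper}

For $a\in\R$, let $\varphi_-(a)$ and $\varphi_+(a)$ be the centers of the lowest and of the highest interval of the cover that contain $a$. Fix $\delta_0>0$ such that any $x,y\in\Xset$ with $\|x-y\|\leq\delta_0$ are joined by a geodesic of length at most $1.01\|x-y\|$.

\begin{thm}\label{thm:round}
Let $f$ be tame, and let $\sigma$ be the smallest gap between two distinct critical values. Assume that
\begin{align}
&20\,\disth(\Xs,\Xset)\leq\delta\leq\delta_0,\qquad \tfrac34L\delta\leq gr,\qquad r\leq\sigma/8,\label{CdtA}\\
&\text{no endpoint of an interval of the cover lies in }\Crit_\delta(f).\label{CdtB}
\end{align}
Then the Mapper $\Map$ of $\Xs$ has the following properties.
\begin{itemize}
\item[{\rm(i)}] $\Dg(\Map)$ is obtained from $\Dg(\Reeb)$ by applying $\varphi_-$ to every ordinary coordinate and $\varphi_+$ to every relative coordinate.
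\item[{\rm(ii)}] If $d\geq2$ and $f$ is Morse with distinct critical values, then there is a homeomorphism from $\Reeb$ to $\Map$ that changes heights by at most $\dper(\Map,\Reeb)$.
\end{itemize}
\end{thm}

\paragraph{Analysis of the formula.} For the Mapper of a continuous space, the relation between the two diagrams was worked out by~\cite{CarriereOudot18}. What Theorem~\ref{thm:round} adds is that sampling contributes no further error under~\eqref{CdtB}. Each coordinate moves by less than $r/2\leq\sigma/16$, whereas distinct points of $\Dg(\Reeb)$ are at least $\sigma$ apart and at least $\sigma/2$ away from the diagonal. Hence the optimal matchings between $\Dg(\Reeb)$ and $\Dg(\Map)$, or between two Mappers to which the theorem applies, are the obvious ones.

\paragraph{Other metrics.} The bottleneck distance is only a pseudometric on Reeb graphs. In case (ii), it also bounds from above the interleaving distance of~\cite{deSilva16} between $\Map$ and $\Reeb$, and any other distance that is 1-Lipschitz under uniform perturbations of the height. The confidence radii obtained below for such exact filters are therefore valid for the graph itself.

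\section{Limit distribution of Mapper}\label{sec:limit}

\subsection{Statistical model}\label{sec:model}

\paragraph{Generative model.} The points of $\Xs_n=\{X_1,\dots,X_n\}$ are independent, with a common law $P$ that has a positive Lipschitz density $p$ on $\Xset$. The manifold, its dimension and $p$ are unknown. Until Section~\ref{sec:inferred}, the values $f(X_i)$ are observed exactly.

\paragraph{Parameters.} We follow~\cite{Carriere18}, who adapt a subsampling idea of~\cite{Fasy14}. Fix $g\in(0,\frac12)$, $\beta>0$ and an integer $N\geq1$. Draw $N$ independent uniform subsamples of size $s_n=\lfloor n/(\log n)^{1+\beta}\rfloor$, and let $\delta_n$ be the mean of their Hausdorff distances to $\Xs_n$. Then take
\begin{equation}\label{eq:ruleV}
r_n=\frac{V_n(\delta_n)^+}{g},\qquad\text{where }V_n(t)=\max\{|f(X_i)-f(X_j)|\,:\,\|X_i-X_j\|\leq t\},
\end{equation}
or, when the filter is known to be $L_0$-Lipschitz,
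\begin{equation}\label{eq:ruleL}
r_n=\frac{(L_0\delta_n)^+}{g}.
\end{equation}
Here $x^+$ is a number slightly larger than $x$, say $(1+n^{-2})x$. The origin of the cover is either a constant $o$, or the smallest observed filter value, in which case we set $o=\min f$. The resulting Mapper is denoted by $\Map_n$. With $\omega_d$ the volume of the unit ball of $\R^d$, the relevant scale is
$$t_n=\left(\frac{\log n}{\omega_d\,s_n\min p}\right)^{1/d}\asymp\left(\frac{(\log n)^{2+\beta}}{n}\right)^{1/d}.$$

\paragraph{Standing assumption.} Unless otherwise stated, $f$ is tame. When $d=1$ and rule~\eqref{eq:ruleV} is used, we also require that the set $\{\|\nabla f\|\geq L-u\}$ has length $O(u^\gamma)$ as $u\to0$, for some $\gamma>0$. This holds if the maxima of $\|\nabla f\|$ are nondegenerate, or if $f$ is analytic.

\paragraph{Resamples.} A {\em bootstrap replicate} $\Map_n^*$ is obtained by drawing $n$ points from $\Xs_n$ with replacement and running the whole procedure on them, including the selection of the parameters. We write $\Map_n^0=\Map_n$, and we let $\Map_n^1,\Map_n^2,\dots$ be replicates that are independent given the data. Their parameters are denoted by $\delta_n^b$ and $r_n^b$.

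\subsection{Equidistribution of the cover}

By Theorem~\ref{thm:round}, the error at a critical value $a$ is governed by the {\em phase} $(a-o)/h$ modulo 1. This phase makes a full turn when the resolution changes by an amount of order $t_n^2$. The next result describes the resolution at that precision.

\begin{thm}\label{thm:equi}
For every $b\geq0$, the ratio $\delta_n^b/t_n$ tends to $1$ in probability, and $r_n^b/t_n$ tends in probability to $L/g$ under rule~\eqref{eq:ruleV} and to $L_0/g$ under rule~\eqref{eq:ruleL}. Moreover, for every $B\geq0$ and every nonzero $(\tau_0,\dots,\tau_B)\in\R^{B+1}$,
$$\E\left[\exp\left(\ii\sum_{b=0}^B\frac{\tau_b}{r_n^b}\right)\right]\longrightarrow0.$$
Under rule~\eqref{eq:ruleL}, no assumption on the filter is needed.
\end{thm}

\subsection{The limit law}

Let $\mathbb T$ be the closure in $(\R/\Z)^{\Crit(f)}$ of the line $\{(\lambda(a-o))_{a\in\Crit(f)}:\lambda\in\R\}$. It is a torus, and we let $\Theta$ follow its Haar probability measure. The coordinate $\Theta_a$ is uniform on $\R/\Z$ if $a\neq o$, and it is zero if $a=o$. For $\theta\in\R/\Z$, let $e_-(\theta)$ and $e_+(\theta)$ be the unique elements of $(1-g)(\Z-\theta)$ such that
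$$e_-(\theta)\in\left(-\tfrac12,\ \tfrac12-g\right],\qquad e_+(\theta)\in\left[g-\tfrac12,\ \tfrac12\right).$$
With this notation, $\varphi_\pm(a)-a=r\,e_\pm((a-o)/h)$. Finally, let $U$ be the random vector with one entry for each coordinate of each point of $\Dg(\Reeb)$, equal to $e_-(\Theta_a)$ for an ordinary coordinate with value $a$, and to $e_+(\Theta_a)$ for a relative one.

\begin{thm}\label{thm:limit}
Fix $B\geq0$. With probability tending to one, Theorem~\ref{thm:round} applies to each of $\Map_n^0,\dots,\Map_n^B$. Moreover, with differences of diagrams taken coordinate by coordinate,
$$\left(\frac{\Dg(\Map_n^b)-\Dg(\Reeb)}{r_n}\right)_{0\leq b\leq B}\longrightarrow(U^0,\dots,U^B)$$
in distribution, where $U^0,\dots,U^B$ are independent copies of $U$. In particular, $\dper(\Map_n,\Reeb)/r_n$ converges in distribution to $\|U\|_\infty$.
\end{thm}

The errors on different features are coupled only through the rational relations between their heights. For a Morse filter with distinct critical values and $d\geq2$, each leaf and each fork of $\Reeb$ gives exactly one coordinate of $\Dg(\Reeb)$. Kronecker's theorem then yields a closed formula in the generic case.

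\begin{cor}\label{cor:generic}
Let $d\geq2$ and let $f$ be Morse with distinct critical values. Let $a_1,\dots,a_K$ be the heights, other than $o$, of the leaves and forks of $\Reeb$. If $a_1-o,\dots,a_K-o$ are linearly independent over $\mathbb Q$, then
$$\p\left(\dper(\Map_n,\Reeb)\leq x\,r_n\right)\longrightarrow\left(\frac{x+\min\{x,\frac12-g\}}{1-g}\right)^K,\qquad 0\leq x\leq\tfrac12.$$
\end{cor}

\section{Confidence sets for the Reeb graph}\label{sec:conf}

\subsection{Validity of the bottleneck bootstrap}

Let $\p^*$ denote probability conditional on the data and on all the random choices made for the original sample. For $\alpha\in(0,1)$, the bottleneck bootstrap uses the radius
$$\hat\eta_{n,\alpha}=\inf\left\{\eta\,:\,\p^*\left(\dper(\Map_n^*,\Map_n)\leq\eta\right)\geq1-\alpha\right\}.$$
Its {\em coverage} is $\p(\dper(\Map_n,\Reeb)\leq\hat\eta_{n,\alpha})$. The definition in~\cite{Carriere18} can also be read in a second way, in which $\Map_n^*$ is computed with the scale and the cover of $\Map_n$. We call this the {\em frozen} bootstrap.

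\begin{thm}\label{thm:boot}
Let $\alpha_g=\dfrac{1-2g}{2-2g}$.
\begin{itemize}
\item[{\rm(i)}] For every $\alpha<\alpha_g$, the bottleneck bootstrap is asymptotically valid. More precisely, its coverage tends to $1$, and $\hat\eta_{n,\alpha}\leq(1-g+o_\p(1))\,r_n$.
\item[{\rm(ii)}] Let $f$ be the height function on a round sphere of dimension $d\geq2$, and let $o=\min f$. For $\alpha_g<\alpha\leq\frac12$, the coverage tends to $\alpha_g+\frac{1-\alpha}2$. This is less than $1-\alpha$ whenever $g\in(\frac13,\frac12)$.
\item[{\rm(iii)}] For every $\alpha\in(0,1)$, the coverage of the frozen bootstrap tends to $0$.
\end{itemize}
\end{thm}

\paragraph{Analysis of the threshold.} The range $g\in(\frac13,\frac12)$ is the one prescribed in~\cite{Carriere18}. For $g=0.4$ one has $\alpha_g=\frac16$. The 85 percent regions are then asymptotically valid, while the 80 percent regions have limiting coverage close to 57 percent on the sphere. The 95 percent regions are valid for all $g<\frac9{19}$.

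The reason for (i) is simple once Theorem~\ref{thm:limit} is known. A replicate can be closer to $\Map_n$ than $\Reeb$ is only if, on the coordinate where $\Map_n$ makes its largest error, it errs in the same direction. In the limit this has probability at most $1-\alpha_g$. Sign arguments of this kind also underlie the confidence sets of~\cite{Kuchibhotla24}.

\paragraph{Nonsmooth filters.} The model of~\cite{Carriere18} allows Lipschitz filters of Morse type. In this generality the bootstrap is not valid, because a corner of the filter creates a bias of order $r_n$ which is shared by all the replicates.

\begin{prop}\label{prop:kink}
Let $P$ be uniform on the unit circle and let $f(x)=\|x-x_0\|$, where $x_0$ is a point of the circle. Use rule~\eqref{eq:ruleL} with $L_0=1$, the origin $0$, and any $g\in(\frac13,\frac12)$. Then, for every $\alpha\in(0,1)$, the coverage of the bottleneck bootstrap tends to $0$.
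\end{prop}

\subsection{Confidence sets with exact coverage}

The bootstrap is inexact because it is centered at $\Map_n$, whose own rounding error does not vanish at scale $r_n$. We remove this error by averaging over shifted covers, as in the averaged shifted histograms of~\cite{Scott85}.

\paragraph{Averaged signature.} Given $\delta$, $r$, $g$ and an integer $m\geq1$, draw $o'$ uniformly in $[0,h]$ and compute the $m$ Mappers with origins $o'+kh/m$, for $0\leq k<m$. Match each of their diagrams optimally to the first one and average the matched points. Then add $gr/2$ to the ordinary coordinates and subtract $gr/2$ from the relative ones. The result is denoted by $\ADg$. If one of the matchings is not a bijection, we let $\ADg$ be the first diagram.

\begin{prop}\label{prop:average}
Let $f$ be tame and let $\Xs$ be a fixed point cloud such that~\eqref{CdtA} holds. Then, with $|\cdot|$ the Lebesgue measure,
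$$\p\left(\dper(\ADg,\Reeb)\leq\frac h{2m}\right)\geq1-\frac{2m\,|\Crit_\delta(f)|}{h}.$$
\end{prop}

Let $\ADg_n$ be the averaged signature of $\Xs_n$ with parameters $\delta_n$, $r_n$ and $m_n=\lceil1/(\delta_n\log n)\rceil$. The {\em recentered bootstrap} uses the radius
$$\tilde\eta_{n,\alpha}=\inf\left\{\eta\,:\,\p^*\left(\dper(\Map_n^*,\ADg_n)\leq\eta\right)\geq1-\alpha\right\}.$$

\begin{thm}\label{thm:exact}
In the model of Section~\ref{sec:model}, let $f$ be Morse. Then, for every $\alpha\in(0,1)$,
$$\p\left(\dper(\Map_n,\Reeb)\leq\tilde\eta_{n,\alpha}\right)\longrightarrow1-\alpha.$$
Moreover, the ball with center $\ADg_n$ and radius $(1-g)r_n/(2m_n)=O_\p(t_n^2\log n)$ contains $\Dg(\Reeb)$ with probability tending to one.
\end{thm}

With rule~\eqref{eq:ruleV}, neither region requires the dimension, the reach, the density or a modulus of continuity. The first one quantifies the error of the Mapper that is displayed. The second one is much smaller, since its radius is $n^{-2/d}$ up to logarithms, against $n^{-1/d}$ for the regions derived from Lipschitz stability.

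\subsection{Confidence sets with an inferred filter}\label{sec:inferred}

We now compute $\Map_n$ and $\ADg_n$ with an estimator $\hat f$ of $f$, and each replicate with the estimator $\hat f^*$ obtained from its resample. The target is still $\Reeb=\Reeb_f(\Xset)$. We use rule~\eqref{eq:ruleL} and a constant origin. We assume that $f$ is Morse with distinct critical values, that $f$, $\hat f$ and $\hat f^*$ are $C^2$ and $L_0$-Lipschitz on $\Xset$, and that the following holds for some sequence $\nu_n\to0$.
\begin{itemize}
\item[(F1)] $\|\hat f-f\|_{C^2}\to0$ in probability and, at each critical point $c$ of $f$, one has $\hat f(c)-f(c)=O_\p(\nu_n)$ and $\|\nabla\hat f(c)\|^2=o_\p(\nu_n)$. The same holds for $\hat f^*$.
\item[(F2)] Let $c$ range over the critical points whose value is a coordinate of $\Dg(\Reeb)$. The law of $(\hat f(c)-f(c))_c/\nu_n$ converges to that of a nonzero centered Gaussian vector, and the law of $(\hat f^*(c)-\hat f(c))_c/\nu_n$ under $\p^*$ converges in probability to the same limit.
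\end{itemize}

\begin{thm}\label{thm:inferred}
Under these assumptions, the following holds.
\begin{itemize}
\item[{\rm(i)}] If $\nu_n=o(t_n)$, then the convergence in distribution in Theorem~\ref{thm:limit} remains true. The coverage of the bottleneck bootstrap tends to $1$ for $\alpha<\alpha_g$, and that of the recentered bootstrap tends to $1-\alpha$ for all $\alpha$.
\item[{\rm(ii)}] If $t_n=o(\nu_n)$, then the coverages of both bootstraps tend to $1-\alpha$ for all $\alpha$.
\item[{\rm(iii)}] If $t_n^2\log n=o(\nu_n)$, then $\dper(\ADg_n,\Reeb)=O_\p(\nu_n)$. Moreover, the ball centered at $\ADg_n$ whose radius is the $(1-\alpha)$-quantile of $\dper(\ADg_n^*,\ADg_n)$ under $\p^*$ has coverage tending to $1-\alpha$. Here $\ADg_n^*$ is the averaged signature of the resample.
\end{itemize}
\end{thm}

\paragraph{PCA and density filters.} Take the projection on a principal axis with a simple eigenvalue and a fixed orientation, or a kernel density estimator with a fixed Gaussian kernel, the target $f$ being the population version. By the central limit theorem, its bootstrap version and the delta method, (F1) and (F2) hold with $\nu_n=n^{-1/2}$, provided the Gaussian limit is not zero. Then (i) applies for $d\geq2$ and (ii) applies for $d=1$, so the recentered bootstrap is exact in every dimension. For $d\leq3$, part (iii) gives exact regions whose radius shrinks at the parametric rate.

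\section{Conclusion}

We have shown that the automatically tuned Mapper behaves like the Reeb graph rounded to an equidistributed grid (Theorems~\ref{thm:round} and~\ref{thm:equi}). This gives its limit distribution (Theorem~\ref{thm:limit}), a sharp condition for the validity of the bottleneck bootstrap (Theorem~\ref{thm:boot}), and confidence regions with exact asymptotic coverage (Theorems~\ref{thm:exact} and~\ref{thm:inferred}). In practice, the parameters should be selected again on each resample.

\paragraph{Future directions.}
\begin{itemize}
\item Apart from Proposition~\ref{prop:average}, our coverage statements are asymptotic, for a fixed manifold, density and filter, and they concern exact bootstrap quantiles. Some error terms in the proofs decay only logarithmically, and we have not studied small samples.
\item We have treated the standard Mapper. The experiments of~\cite{Carriere18} use an edge-based variant with a finer resolution, which our statements do not cover.
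\item Proposition~\ref{prop:kink} shows that nonsmooth filters call for a bias correction. Supports with a boundary and observations lying off the manifold also remain to be treated.
\end{itemize}

\appendix

\section{Proofs}\label{sec:proofs}

We write ``w.h.p.'' for ``with probability tending to one''. The letters $c$ and $C$ denote positive constants that do not depend on $n$, and asymptotic inequalities are meant for $n$ large enough.

\subsection{Proof of Theorem~\ref{thm:round}}

Let $w=H\delta^2$, and let $I=(a,b)$ be either an interval of the cover or the intersection of two consecutive ones. We first prove two facts.

\medskip\noindent{\bf Fact 1.} {\em Two points of $f^{-1}(I)$ at distance at most $\delta$ lie in the same component of $f^{-1}(I)$.}

On a geodesic of length at most $1.01\delta$ between them, $f$ differs from its affine interpolation by at most $H(1.01\delta)^2/8<w$. So they are connected in $f^{-1}((a-w,b+w))$. By~\eqref{CdtB}, no critical value lies within $w$ of $a$ or $b$. The gradient flow then shows that the inclusion of $f^{-1}(I)$ in this larger set is bijective on components.

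\medskip\noindent{\bf Fact 2.} {\em Every $z\in f^{-1}(I)$ is within $\delta/3$ of a point of $\Xs\cap f^{-1}(I)$.}

By symmetry, assume $f(z)\leq(a+b)/2$, and let $\kappa=\|\nabla f(z)\|$. Follow the geodesic from $z$ in the direction of the gradient (any direction if $\kappa=0$) for a length $\delta/4$. Pick $x\in\Xs$ within geodesic distance $\delta/16$ of the endpoint. Then $x$ is within geodesic distance $5\delta/16$ of $z$, so $f(x)\leq f(z)+5L\delta/16<b$, because $b-a\geq gr\geq3L\delta/4$. On the other hand,
$$f(x)-f(z)\geq\frac{\kappa\delta}4-\frac{H\delta^2}{32}-\left(\kappa+\frac{H\delta}3\right)\frac\delta{16}\geq\frac{3\kappa\delta-w}{16}.$$
If $f(z)>a+w$, this gives $f(x)>a$. Otherwise $\kappa>H\delta$ by~\eqref{CdtB}, and $f(x)>f(z)>a$.

\medskip\noindent{\bf Sampling makes no error.} By Fact 1, each cluster over $I_s$ lies in a single component of $f^{-1}(I_s)$. By Facts 1 and 2, each component contains a sample point. Given two sample points in the same component, join them by a path in this component, cut the path into steps of length at most $\delta/3$, and replace the intermediate points by the sample points given by Fact 2. This shows that they are in the same cluster. So clusters correspond bijectively to components. If two components over $I_s$ and $I_{s+1}$ meet at $z$, then Fact 2 for $I_s\cap I_{s+1}$ gives a sample point near $z$, which belongs to both by Fact 1. Hence $\Map$ is the nerve of the cover of $\Xset$, or equivalently of $\Reeb$, by the components of the preimages of the $I_s$.

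\medskip\noindent{\bf Proof of (i).} The union $I_s\cup I_{s+1}$ contains at most one critical value, so the part of $\Reeb$ above it is a forest. Therefore the members of the cover of $\Reeb$ and their nonempty intersections are contractible. We apply the nerve lemma, which is compatible with inclusions \citep{Chazal08}. The subgraph of $\Map$ spanned by the nodes of height at most $c_s$ has the homology of the sublevel set of $\Reeb$ at $c_s+r/2$. The subgraph spanned by the nodes of height at least $c_s$ has the homology of the superlevel set at $c_s-r/2$. By the five lemma, the same goes for the relative homology groups.

So the extended persistence module of $\Map$ is that of $\Reeb$, read at $c_s+r/2$ in the ordinary part and at $c_s-r/2$ in the relative part. An ordinary coordinate $a$ becomes the smallest $c_s$ with $c_s+r/2>a$, which is $\varphi_-(a)$. Likewise, a relative one becomes $\varphi_+(a)$. No point is lost, since the two coordinates of a point differ by at least $\sigma$.

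\medskip\noindent{\bf Proof of (ii).} Here the vertices of $\Reeb$ are minima, maxima, merges of two edges into one, and splits of one edge into two, when going upwards. Each of them gives exactly one coordinate of $\Dg(\Reeb)$. It is ordinary for minima and merges, and relative for maxima and splits. A minimum or a merge at height $a$ is first seen in the lowest interval that contains $a$, and symmetrically for the other two kinds. So $\Map$ is a subdivision of $\Reeb$ with monotone edges, whose vertices have been moved as in (i). The homeomorphism that is affine in the height on each edge changes heights by at most the largest displacement of a vertex, which is $\dper(\Map,\Reeb)$. \qed

\subsection{Preliminary results for Theorem~\ref{thm:equi}}

\paragraph{Local geometry.} The following standard facts hold uniformly in $x\in\Xset$ at small scales. Along a geodesic issued from $x$, the Euclidean distance to $x$ is a smooth function of the arc length $\rho$, with derivative $1-O(\rho^2)$. In polar coordinates $(\rho,\theta)$ around $x$, the density of $P$ is $\rho^{d-1}$ times a Lipschitz function of $\rho$ that is bounded away from $0$ and $\infty$. The same is true if $\rho$ is replaced by the Euclidean distance. The ball of center $x$ and radius $t$ has mass $(1+o(1))\,\omega_dp(x)t^d$.

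\paragraph{Index sets.} Fix $B$. For $0\leq b\leq B$, let $J_b\subset\{1,\dots,n\}$ be the set of indices that appear in replicate $b$, so that $J_0=\{1,\dots,n\}$. Let $S_{b,l}\subset J_b$ be the set of indices that appear in its $l$-th subsample. These sets are independent of the $X_i$. The expected number of repetitions within a subsample, or between two subsamples, is $O(s_n^2/n)=o(s_n)$. Hence, w.h.p.,
$$|J_b|\geq0.6\,n,\qquad|S_{b,l}|=(1-o(1))s_n,\qquad|S_{b,l}\cap S_{b',l'}|=o(s_n)\quad\text{for }(b,l)\neq(b',l').$$
We condition on index sets with these properties. We write $\Xs_S=\{X_i:i\in S\}$ and
$$\delta_{b,l}=\max_{j\in J_b}\dist(X_j,\Xs_{S_{b,l}}),\qquad\text{so that}\qquad\delta_n^b=\frac1N\sum_{l=1}^N\delta_{b,l}.$$
Note that $nt_n^d\to\infty$ and $nt_n^d=n^{o(1)}$. For fixed $k,\lambda>0$ and any $S$ with $|S|\geq(k-o(1))s_n$, the definition of $t_n$ gives
\begin{equation}\label{eq:void}
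\sup_{x\in\Xset}\p\left(\dist(x,\Xs_S)>\lambda t_n\right)\leq n^{-k\lambda^d+o(1)}.
\end{equation}

The next lemma is a standard coverage estimate. See~\cite{Higgs24} for finer results on two-sample coverage.

\begin{lem}\label{lem:scale}
In probability, $\disth(\Xs_{J_b},\Xset)/t_n\to0$, $\disth(\Xs_{S_{b,l}},\Xset)/t_n\to1$ and $\delta_{b,l}/t_n\to1$.
\end{lem}

\begin{proof}
Fix a small $\varepsilon>0$ and an $\varepsilon t_n$-net of $\Xset$ with $O(n)$ points. A union bound in~\eqref{eq:void} over the net gives, w.h.p., $\disth(\Xs_{S_{b,l}},\Xset)\leq(1+2\varepsilon)t_n$. It also gives $\disth(\Xs_{J_b},\Xset)\leq2\varepsilon t_n$, since $k$ is arbitrary for $S=J_b$.

Next, the region where $p\leq(1+\varepsilon)\min p$ contains $n^{1-o(1)}$ disjoint balls of radius $(1-\varepsilon)t_n$. Each misses $\Xs_{S_{b,l}}$ with probability at least $n^{-1+\varepsilon^2-o(1)}$, and these events are negatively correlated. By Chebyshev's inequality, one of them occurs w.h.p. This proves the first two limits, and the third follows from the triangle inequality.
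\end{proof}

\paragraph{Poisson approximation.} We use the following form of Theorem~2 in~\cite{Arratia89}. Let $\xi_1,\dots,\xi_k$ be i.i.d., and let $A$ be a symmetric set of pairs, each of which carries a mark. Consider the point process of the marks of the unordered pairs $\{\xi_i,\xi_j\}$ that lie in $A$. Its total variation distance to the Poisson process with the same intensity is at most
\begin{equation}\label{eq:poisson}
C\,k^3\ \p\left((\xi_1,\xi_2)\in A\right)\ \sup_x\p\left((x,\xi_2)\in A\right).
\end{equation}
Indeed, one applies that theorem to the indicators indexed by a pair and by a cell of a finite partition of the marks, two indicators being neighbors when their pairs share an index. The bound does not depend on the partition, which can then be refined.

\subsection{Oscillation of the largest increment}

In this subsection the scale is deterministic. Let $u=n^{-1/(4d)}$, so that $t_n=o(u)$, and let $T=[t_n/2,2t_n]$. Consider $k$ independent points with law $P$, where $n/2\leq k\leq n$, and define $V(t)$ from these points as in~\eqref{eq:ruleV}. For a fixed $\tau\neq0$, set
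$$\chi(t)=\exp\left(\frac{\ii\tau}{V(t)}\right),\qquad\Delta=\sup_{[t',t'']\subset T}\left|\int_{t'}^{t''}\chi(t)\,{\rm d}t\right|.$$
Here and below, such an exponential is set to $1$ if a denominator vanishes.

\begin{lem}\label{lem:osc}
Uniformly in $k$:
\begin{itemize}
\item[{\rm(a)}] w.h.p., $(1-\sqrt u)Lt\leq V(t)\leq(1+u)Lt$ for all $t\in T$;
\item[{\rm(b)}] $\E[\Delta]\leq t_nu^{1/5}$.
\end{itemize}
\end{lem}

\begin{proof}
For $t\in[t_n/2,3t_n]$ and $v>0$, let
$$\Lambda(t,v)=k(k-1)\,\p\left(\|X_1-X_2\|\leq t,\ f(X_2)-f(X_1)>v\right).$$
This is the expected number of pairs of length at most $t$ whose increment exceeds $v$. It vanishes for $v\geq(1+u)Lt$. Suppose that $\|x-y\|\leq t$ and $f(y)-f(x)\geq(1-u)Lt$. Since $t_n=o(u)$, we have
\begin{equation}\label{eq:extreme}
\|x-y\|\geq(1-2u)t,\quad\text{and $f$ has slope at least $(1-2u)L$ on the geodesic from $x$ through $y$,}
\end{equation}
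up to arc length $4t_n$. In particular, $\Lambda(t,\cdot)$ is continuous on $[(1-u)Lt,\infty)$.

For a lower bound, take $x$ within $cu$ of a maximum of $\|\nabla f\|$, so that $\|\nabla f(x)\|\geq(1-u/4)L$. Follow the geodesic from $x$ in the direction of $\nabla f(x)$ for a length $(1-u/8)t$, and take $y$ within geodesic distance $ut/16$ of its endpoint. Such a pair has length at most $t$ and increment larger than $(1-u)Lt$. Hence
$$\Lambda(t,(1-u)Lt)\geq c\,n^2u^{2d}t_n^d\geq\sqrt n.$$
Let $F_t$ be the distribution function equal to $\exp(-\Lambda(t,v))$ for $v\geq(1-u)Lt$, and to $0$ for smaller $v$. The corresponding law is supported in $[(1-u)Lt,(1+u)Lt]$.

\medskip\noindent{\bf Step 1: independence at distinct scales.} For $t\in T$, choose $v_t>(1-u)Lt$ with $\Lambda(t,v_t)=\log n$. Let $A_t$ be the set of pairs of length at most $t$ whose increment exceeds $v_t$ in absolute value. By~\eqref{eq:extreme}, their lengths lie in $[(1-2u)t,t]$. Thus $\sup_x\p((x,X_2)\in A_t)\leq Cut_n^d$, and $A_t\cap A_{t'}=\emptyset$ if $|t-t'|>4ut_n$.

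For such $t,t'\in T$, apply~\eqref{eq:poisson} to $A_t\cup A_{t'}$, marking each pair with its absolute increment and with the set it belongs to. The bound is $Cu\,nt_n^d\log n=un^{o(1)}$. For the Poisson process, the two classes of marks are independent, and each is empty with probability $1/n$. It follows that
\begin{equation}\label{eq:indep}
\text{the law of $(V(t),V(t'))$ is within $un^{o(1)}$ of $F_t\otimes F_{t'}$ in total variation.}
\end{equation}
In particular, $\p(V(t)<(1-u)Lt)\leq un^{o(1)}$ for every $t\in T$. Take a union bound over a geometric grid of ratio $1+\sqrt u$ starting at $t_n/2$, which has $O(u^{-1/2})$ points in $T$. Since $V$ is non-decreasing, this proves (a).

\medskip\noindent{\bf Step 2: changing the scale translates the law.} Let $t\in T$, $0\leq w\leq Ct_n^2$ and $\zeta=2uLw$. We claim that, for $v\geq(1-u)Lt$,
\begin{equation}\label{eq:slide}
\Lambda(t+w,v+Lw-\zeta)\geq(1-Ct_n)\Lambda(t,v),\qquad\Lambda(t,v)\geq(1-Ct_n)\Lambda(t+w,v+Lw+\zeta).
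\end{equation}
For the first inequality, take a pair $(x,y)$ counted by $\Lambda(t,v)$, and slide $y$ away from $x$ along their geodesic by a length $w$. The distance grows by at most $w$, and the increment grows by at least $Lw-\zeta$, by~\eqref{eq:extreme}. For the second one, take a pair counted by $\Lambda(t+w,v+Lw+\zeta)$, and slide $y$ towards $x$ by $(1+2u)w$. The distance drops by at least $w$, and the increment drops by at most $Lw+\zeta$. For fixed $x$, both maps are translations by $O(t_n^2)$ of a polar radius of order $t_n$. So they are injective and they multiply $P$-measures by $1+O(t_n)$, which proves~\eqref{eq:slide}.

Let $\tilde F(v)=F_{t+w}(v+Lw)$. Multiplying $\lambda\geq0$ by $1+O(t_n)$ changes ${\rm e}^{-\lambda}$ by $O(t_n)$, uniformly in $\lambda$. So~\eqref{eq:slide} gives
$$\tilde F(v-\zeta)-Ct_n\leq F_t(v)\leq\tilde F(v+\zeta)+Ct_n.$$
This also holds for $v<(1-u)Lt$, where $F_t(v)=\tilde F(v-\zeta)=0$. Moreover, $F_t$ and $\tilde F$ agree outside an interval of length $Cut_n$. Therefore
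\begin{equation}\label{eq:wass}
\int_\R|F_t(v)-\tilde F(v)|\,{\rm d}v\leq2\zeta+Cut_n^2\leq Cut_n^2.
\end{equation}

\medskip\noindent{\bf Step 3: cancellation.} Let $\psi(t)=\int\exp(\ii\tau/v)\,{\rm d}F_t(v)$ and $w(t)=\pi Lt^2/|\tau|$. For $v$ of order $t_n$, the derivative of $\exp(\ii\tau/v)$ is $O(t_n^{-2})$. Hence~\eqref{eq:wass} yields
$$\psi(t+w(t))=\int\exp\left(\frac{\ii\tau}{v+Lw(t)}\right){\rm d}F_t(v)+O(u).$$
On the support of $F_t$ we have $v=(1+O(u))Lt$, and thus $\tau/v-\tau/(v+Lw(t))=\pm\pi+O(u)$. So $\psi(t+w(t))=-\psi(t)+O(u)$. Integrate this over an interval $T'\subset T$. The map $t\mapsto t+w(t)$ moves points by $O(t_n^2)$ and has derivative $1+O(t_n)$, so the left-hand side integrates to $\int_{T'}\psi+O(t_n^2)$. We obtain $|\int_{T'}\psi|\leq Cut_n$.

We now use~\eqref{eq:indep} outside the strip $|t-t'|\leq4ut_n$, whose area is $O(ut_n^2)$:
$$\E\left|\int_{T'}\chi\right|^2=\iint_{T'\times T'}\E\left[\chi(t)\overline{\chi(t')}\right]{\rm d}t\,{\rm d}t'\leq\left|\int_{T'}\psi\right|^2+t_n^2un^{o(1)}\leq t_n^2un^{o(1)}.$$
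Finally, cut $T$ into $\lceil u^{-1/4}\rceil$ equal intervals $T'$. Then $\Delta\leq\sum_{T'}|\int_{T'}\chi|+Ct_nu^{1/4}$, so $\E[\Delta]\leq t_nu^{1/4}n^{o(1)}$. This proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equi}}

The convergences in probability follow from Lemmas~\ref{lem:scale} and~\ref{lem:osc}(a). The factor $1+n^{-2}$ changes $1/r_n^b$ by $o_\p(1)$, and $g$ can be absorbed in the $\tau_b$. We first treat rule~\eqref{eq:ruleV}. Let $V_b(\cdot)$ be the largest increment function of $\Xs_{J_b}$. We have to show that $\E[Z]\to0$, where
$$Z=\exp\left(\ii\sum_{b=0}^B\frac{\tau_b}{V_b(\delta_n^b)}\right).$$
Fix $b_0$ with $\tau_{b_0}\neq0$. Write $J=J_{b_0}$, $S=S_{b_0,1}$ and $\varrho(x)=\dist(x,\Xs_S)$. Let $j^*\in J$ be an index at which $\delta_{b_0,1}=\max_{j\in J}\varrho(X_j)$ is attained. It is unique w.h.p., since small spheres have mass zero. We will show that $X_{j^*}$ affects $Z$ only through $\delta_{b_0,1}$, and then integrate over its position. Let $\varepsilon>0$ be a small constant.

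\medskip\noindent{\bf Step 1: the farthest point plays no other role.} Call a pair $(x,y)$ {\em steep} if $0<\|x-y\|\leq2t_n$ and $|f(x)-f(y)|\geq(1-\sqrt u)L\|x-y\|$. If $\theta$ is the direction of the geodesic from $x$ to $y$, this forces $|\langle\nabla f(x),\theta\rangle|\geq(1-2\sqrt u)L$. For $d\geq2$, these directions form a set of measure $O(u^{1/4})$. For $d=1$, the point $x$ must lie in a set of length $O(u^{\gamma/2})$. In both cases, $(X_1,X_2)$ is steep with probability at most $t_n^dn^{-c_1}$, for some $c_1>0$ that does not depend on $\varepsilon$.

By Lemma~\ref{lem:scale}, w.h.p.\ all the $\delta_{b,l}$ lie in $((1-\varepsilon)t_n,2t_n)$. We claim that the following also holds w.h.p.
\begin{itemize}
\item {\em The index $j^*$ belongs to no subsample.} Indeed, the $X_j$ with $j\in J\setminus S$ are exchangeable given $\Xs_S$, and only a fraction $O(s_n/n)$ of their indices belong to a subsample.
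\item {\em The point $X_{j^*}$ is within $(1-\varepsilon)t_n$ of each of the other subsamples $\Xs_{S'}$.} Indeed, by~\eqref{eq:void}, the expected number of $j$ with $\dist(X_j,\Xs_{S\cup S'})>(1-\varepsilon)t_n$ is at most $n^{1-2(1-\varepsilon)^d+o(1)}$. This tends to zero for $\varepsilon$ small.
\item {\em The point $X_{j^*}$ belongs to no steep pair of sample points.} Indeed, count the pairs $(i,j)$ with $j\notin S$ such that $(X_i,X_j)$ is steep and $\dist(X_j,\Xs_{S\setminus\{i\}})>(1-\varepsilon)t_n$. Their expected number is at most $n^2t_n^dn^{-c_1}n^{-(1-\varepsilon)^d+o(1)}\leq n^{d\varepsilon-c_1+o(1)}$. This tends to zero for $\varepsilon$ small.
\end{itemize}
By Lemma~\ref{lem:osc}(a), w.h.p.\ every $V_b(t)$ with $t\in T$ is attained by a steep pair. So, w.h.p., deleting $X_{j^*}$ from all the replicates changes none of the functions $V_b$ on $T$, and none of the $\delta_{b,l}$ other than $\delta_{b_0,1}$.

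\medskip\noindent{\bf Step 2: the Voronoi cells of the subsample.} Consider the cells cut on $\Xset$ by the Euclidean Voronoi diagram of $\Xs_S$. Call a cell {\em large} if it contains a point $x$ with $\varrho(x)>(1-\varepsilon)t_n$. Let $\Omega$ be the event that $\varrho\leq2t_n$ on $\Xset$, that the points of $\Xs_S$ are at least $t_n^{5/2}$ apart, and that there are at most $n^{3d\varepsilon}$ large cells. This event depends only on $\Xs_S$.

It holds w.h.p. The first condition comes from Lemma~\ref{lem:scale}. The second one fails with probability at most $Cs_n^2t_n^{5d/2}\to0$. For the third one, take an $\varepsilon t_n$-net with $O(n)$ points. Under the first condition, the center $y$ of a large cell is within $3t_n$ of a point $z$ of the net with $\varrho(z)>(1-2\varepsilon)t_n$. By~\eqref{eq:void}, the expected number of such pairs $(y,z)$ is at most $Cn\,s_nt_n^d\,n^{-(1-2\varepsilon)^d+o(1)}\leq n^{2d\varepsilon+o(1)}$, and Markov's inequality applies.

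On $\Omega$, every cell is star-shaped along the geodesics issued from its center $y$. To see this, let $x(\rho)$, $0\leq\rho\leq3t_n$, be such a geodesic. Within distance $2t_n$ of $y$, the cell is defined by the inequalities
$$\phi_{y'}(\rho):=\langle x(\rho)-y,\,y'-y\rangle\leq\tfrac12\|y'-y\|^2,\qquad y'\in\Xs_S,\quad0<\|y'-y\|\leq4t_n.$$
The vector $x''(\rho)$ is bounded and normal to $\Xset$. The vector $y'-y$ is an integral of tangent vectors based within $Ct_n$ of $x(\rho)$, so its normal component at $x(\rho)$ is at most $Ct_n\|y'-y\|$. Hence $|\phi_{y'}''|\leq Ct_n\|y'-y\|$. If $\phi_{y'}$ reaches $\frac12\|y'-y\|^2$ somewhere, then by the mean value theorem
$$\phi_{y'}'\geq\frac{\|y'-y\|^2}{6t_n}-Ct_n^2\|y'-y\|>0$$
on the whole of $[0,3t_n]$, because $\|y'-y\|\geq t_n^{5/2}$. So the geodesic crosses each bisector at most once. This proves the claim, and shows that the cells overlap on a set of mass zero.

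\medskip\noindent{\bf Step 3: integration over the farthest point.} Let $j\in J$ be an index that belongs to no subsample. A superscript $-j$ denotes a quantity computed after deleting $X_j$ from all the replicates. Let $\chi_j$ and $\Delta_j$ be defined as in Lemma~\ref{lem:osc} from $V_{b_0}^{-j}$ and $\tau_{b_0}$. Let $Z_j$ be the product of the factors of $Z$ with $b\neq b_0$, computed after this deletion. Set
$$\ell_j(t)=\frac1N\Big(t+\sum_{l=2}^N\delta_{b_0,l}^{-j}\Big),\qquad K_j=\left\{t\,:\,t>\delta_{b_0,1}^{-j},\ \ t>(1-\varepsilon)t_n,\ \ \ell_j(t)\in T\right\}.$$
None of these objects depends on $X_j$, and $K_j$ is an interval. Consider
$$Z'=\ind_\Omega\sum_jZ_j\,\ind_{\varrho(X_j)\in K_j}\ \chi_j\big(\ell_j(\varrho(X_j))\big).$$
Only the term $j=j^*$ can be nonzero, so $|Z'|\leq1$. By Steps 1 and 2, $Z'=Z$ w.h.p. Thus $\E[Z]=\E[Z']+o(1)$.

We integrate the $j$-th term with respect to $X_j$, the other points being fixed. Only the large cells contribute. In such a cell we use polar coordinates $(t,\theta)$ around the center, where $t=\varrho(x)$ is the Euclidean distance to it. For each $\theta$, the domain of integration in $t$ is an interval, by Step 2. The density of $P$ in these coordinates has supremum and total variation at most $Ct_n^{d-1}$ on $[0,2t_n]$. The integral of $\chi_j\circ\ell_j$ over any subinterval of $K_j$ has modulus at most $N\Delta_j$. An integration by parts therefore bounds the contribution of each large cell by $Ct_n^{d-1}\Delta_j$.

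We sum over the large cells and over $j$, and we apply Lemma~\ref{lem:osc}(b) with $k=|J|-1$:
$$|\E[Z']|\leq C\,n\cdot n^{3d\varepsilon}\,t_n^{d-1}\cdot t_nu^{1/5}=n^{3d\varepsilon-1/(20d)+o(1)}.$$
This tends to zero for $\varepsilon$ small.

\medskip\noindent{\bf Rule~\eqref{eq:ruleL}.} The same proof applies with $V_b(t)$ replaced by $L_0t$. Steep pairs are not needed, and Lemma~\ref{lem:osc}(b) is replaced by the bound $\Delta\leq Ct_n^2$, which follows from an integration by parts. The filter plays no role. \qed

\subsection{Proof of Theorem~\ref{thm:limit}}

Let $\Theta_n^b$ be the vector of the phases $(a-o)/((1-g)r_n^b)$ modulo 1, for $a\in\Crit(f)$. For integer vectors $k^0,\dots,k^B$, the corresponding Fourier coefficient of the law of $(\Theta_n^0,\dots,\Theta_n^B)$ is the expectation in Theorem~\ref{thm:equi}, with
$$\tau_b=\frac{2\pi}{1-g}\sum_ak_a^b\,(a-o).$$
It equals $1$ if all the $\tau_b$ vanish, and it tends to $0$ otherwise. These limits are the Fourier coefficients of the Haar measure of $\mathbb T^{B+1}$. So $(\Theta_n^b)_b$ converges in distribution to independent copies of $\Theta$. If the origin is the smallest observed filter value, it equals $o+o_\p(t_n)$ by Lemma~\ref{lem:scale}, which changes the phases by $o_\p(1)$.

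The endpoints of the cover have phases $\pm1/(2-2g)$, which are nonzero modulo 1. Each $\Theta_a$ is either uniform or zero, so it avoids them almost surely. Hence the distance from $\Crit(f)$ to the endpoints, divided by $t_n$, converges in distribution to a positive random variable. Since $f$ is tame, \eqref{CdtB} holds w.h.p. Condition~\eqref{CdtA} holds w.h.p.\ by Lemma~\ref{lem:scale} and Theorem~\ref{thm:equi}.

By Theorem~\ref{thm:round}, the entries of $\Dg(\Map_n^b)-\Dg(\Reeb)$ are then $r_n^b$ times the values of $e_\pm$ at the phases. The maps $e_\pm$ are continuous away from $\pm1/(2-2g)$, and $r_n^b/r_n\to1$ in probability. The continuous mapping theorem concludes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:boot}}\label{sec:proofboot}

Let $\pi_n=\p^*(\dper(\Map_n^*,\Map_n)<\dper(\Map_n,\Reeb))$. By definition of the quantile,
\begin{equation}\label{eq:cover}
\p(\pi_n<1-\alpha)\leq\p\left(\dper(\Map_n,\Reeb)\leq\hat\eta_{n,\alpha}\right)\leq\p(\pi_n\leq1-\alpha).
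\end{equation}
We find the limit of $\pi_n$ from the joint law of several replicates, a standard device \citep[see][]{Bucher19}. By conditional independence,
$$\E[(\pi_n)^B]=\p\left(\dper(\Map_n^b,\Map_n)<\dper(\Map_n,\Reeb)\ \text{ for all }1\leq b\leq B\right).$$
Each entry of $U$ is either zero, or uniform on an interval of length $1-g$ contained in $[-\frac12,\frac12]$. At least one is of the second kind, since $\min f$ and $\max f$ cannot both equal $o$. Consequently, $\|U^0\|_\infty$ is almost surely positive and has no atom, and $\|U^1-U^0\|_\infty\neq\|U^0\|_\infty$ almost surely. Theorem~\ref{thm:limit} then gives $\E[(\pi_n)^B]\to\E[(\pi_\infty)^B]$ for every $B$, where
$$\pi_\infty=\p\left(\|U^1-U^0\|_\infty<\|U^0\|_\infty\ \middle|\ U^0\right).$$
These variables lie in $[0,1]$, so $\pi_n\to\pi_\infty$ in distribution.

\medskip\noindent{\bf Proof of (i).} Given $U^0$, choose an entry $k$ with $|U_k^0|=\|U^0\|_\infty$. If $\|U^1-U^0\|_\infty<\|U^0\|_\infty$, then $U_k^1$ has the sign of $U_k^0$. Hence
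$$\pi_\infty\leq\frac{1/2}{1-g}=1-\alpha_g<1-\alpha,$$
and the coverage tends to $1$ by~\eqref{eq:cover}. The bound on the radius follows from $\|U^1-U^0\|_\infty\leq1-g$.

\medskip\noindent{\bf Proof of (ii).} The diagram has the single point $(\min f,\max f)$, so $U^0=(0,W)$ with $W$ uniform on $[g-\frac12,\frac12]$. The event $W<0$ has probability $\alpha_g$, and on this event $\pi_\infty\leq\alpha_g<1-\alpha$. If $W>0$, then $\pi_\infty=\min\{2W,\frac12\}/(1-g)$. Since $\alpha>\alpha_g$, this is less than $1-\alpha$ when $W<(1-\alpha)(1-g)/2$, and larger than $1-\alpha$ when $W$ exceeds that value. By~\eqref{eq:cover}, the coverage tends to $\alpha_g+(1-\alpha)/2$. If $g>\frac13$, then $\alpha_g<\frac14\leq(1-\alpha)/2$.

\medskip\noindent{\bf Proof of (iii).} W.h.p., the scale and the cover of $\Map_n$ satisfy~\eqref{CdtA} and~\eqref{CdtB} for $\Xs_n$. By Lemma~\ref{lem:scale}, they do so for the resample too. Theorem~\ref{thm:round} then gives $\Dg(\Map_n^*)=\Dg(\Map_n)$. So the $\p^*$-probability of this equality tends to $1$ in probability, and the frozen radius is zero w.h.p. On the other hand, $\dper(\Map_n,\Reeb)>0$ w.h.p.\ by Theorem~\ref{thm:limit}. \qed

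\subsection{Proof of Proposition~\ref{prop:kink}}

The diagram of $\Reeb$ consists of $(0,2)\in\Ext_0$ and $(2,0)\in\Ext_1$. Lemma~\ref{lem:scale} and Theorem~\ref{thm:equi} apply, so the phases of the value $2$ in $\Map_n$ and $\Map_n^*$ converge to independent uniform variables $\theta^0$ and $\theta^1$. W.h.p., for each of these two Mappers, the gaps of the sample are $o(\delta)$ and no endpoint of the cover is within $\delta^{3/2}$ of $2$. We describe the Mapper on this event.

The lowest interval that meets the range of $f$ is $I_0$, and it carries one cluster. The preimage of $I_1$ consists of two arcs at distance at most $(1-2g)r$. Since $(1-2g)/g<1$, they form a single cluster. For $s\geq2$, the lower endpoint of $I_s$ exceeds $r/2>\delta$. If $I_s$ lies below $2$, its preimage consists of two arcs that are more than $\delta$ apart at both ends, and it carries two clusters. If $I_s$ contains $2$, it carries one. Each arc over an overlap has length at least $\delta$ and so contains a sample point.

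Hence the diagram of the Mapper consists of $(0,\varphi_+(2))$ and $(\varphi_-(2),h)$. Since $h>r/2$, we get $\dper(\Map_n,\Reeb)=(1-g)r_n$. On the other hand, $\dper(\Map_n^*,\Map_n)/r_n$ converges in distribution to $\max_\pm|e_\pm(\theta^1)-e_\pm(\theta^0)|$, which is less than $1-g$. Thus $\E[\pi_n]\to1$, and the coverage tends to $0$ by~\eqref{eq:cover}. \qed

\subsection{Proofs of Proposition~\ref{prop:average} and Theorem~\ref{thm:exact}}

The endpoints of the $m$ covers form two uniformly shifted lattices of step $h/m$. The expected number of them that lie in $\Crit_\delta(f)$ is at most $2m|\Crit_\delta(f)|/h$. If there is none, then Theorem~\ref{thm:round} applies to all the covers, and the optimal matchings are the obvious ones. For an ordinary coordinate $a$, the $m$ errors $\varphi_-(a)-a$ form an arithmetic progression of step $h/m$ in $(-r/2,h-r/2]$. Their mean is therefore within $h/(2m)$ of the midpoint $-gr/2$ of this interval. Relative coordinates are symmetric. This proves Proposition~\ref{prop:average}.

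Now let $f$ be Morse, so that $|\Crit_\delta(f)|\leq C\delta^2$ for small $\delta$. We apply the proposition conditionally on the data and the subsamples. W.h.p., \eqref{CdtA} holds and the failure probability is at most $Cm_n\delta_n\leq C/\log n$. This proves the second claim of Theorem~\ref{thm:exact}.

In particular, $\dper(\Map_n^b,\ADg_n)=\dper(\Map_n^b,\Reeb)+o_\p(r_n)$. The moment argument of Section~\ref{sec:proofboot} then shows that $\p^*(\dper(\Map_n^*,\ADg_n)<\dper(\Map_n,\Reeb))$ converges in distribution to
$$\p\left(\|U^1\|_\infty<\|U^0\|_\infty\ \middle|\ U^0\right).$$
This variable is uniform on $[0,1]$, because $\|U\|_\infty$ has no atom. The analogue of~\eqref{eq:cover} gives the first claim. \qed

\subsection{Proof of Theorem~\ref{thm:inferred}}

By (F1), w.h.p.\ every function on the segment from $f$ to $\hat f$ is Morse, with one critical point near each critical point $c$ of $f$ and no other. The critical point $\hat c$ of $\hat f$ is within $C\|\nabla\hat f(c)\|$ of $c$, so $\hat f(\hat c)=\hat f(c)+o_\p(\nu_n)$. The midpoints between consecutive critical values of $f$ stay regular along the segment, so the slabs of $\Xset$ between these levels move by an isotopy. Each slab contains one critical point, so the Reeb graph is determined by the components of the slabs and of their boundaries. Hence $\Reeb_{\hat f}(\Xset)$ is obtained from $\Reeb$ by moving each height $f(c)$ to $\hat f(\hat c)$, and so is its diagram. The same holds for $\hat f^*$. With $c$ ranging as in (F2),
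\begin{equation}\label{eq:gauss}
\begin{aligned}
\dper(\Reeb_{\hat f}(\Xset),\Reeb)&=\max_c|\hat f(c)-f(c)|+o_\p(\nu_n),\\
\dper(\Reeb_{\hat f^*}(\Xset),\Reeb_{\hat f}(\Xset))&=\max_c|\hat f^*(c)-\hat f(c)|+o_\p(\nu_n).
\end{aligned}
\end{equation}
Uniformly on a $C^2$-neighborhood of $f$, the gap $\sigma$ is bounded below and the $\delta$-critical values are within $C\delta^2$ of the critical ones. Proposition~\ref{prop:average}, applied conditionally on $\hat f$ and the data, then gives
\begin{equation}\label{eq:avhat}
\dper(\ADg_n,\Reeb_{\hat f}(\Xset))=O_\p(t_n^2\log n),
\end{equation}
and likewise for the resample.

\medskip\noindent{\bf Proof of (i).} Under rule~\eqref{eq:ruleL}, the resolutions do not depend on the filter, so Theorem~\ref{thm:equi} applies. The $\delta_n^b$-critical values of the estimated filters are within $o_\p(t_n)$ of $\Crit(f)$. So the phases change by $o_\p(1)$, and the proof of Theorem~\ref{thm:limit} goes through with Theorem~\ref{thm:round} applied to the estimated filters. The proofs of Theorem~\ref{thm:boot}(i) and of the first claim of Theorem~\ref{thm:exact} use only this limit and the bound $\dper(\ADg_n,\Reeb)=o_\p(t_n)$. The latter follows from~\eqref{eq:gauss} and~\eqref{eq:avhat}.

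\medskip\noindent{\bf Proof of (ii) and (iii).} We use the approximation inequality of~\cite{Carriere18}. It states that the Mapper of a Morse-type filter with modulus of continuity $\omega$ is within bottleneck distance $r+2\omega(\delta)$ of its Reeb graph, under three conditions: $4\delta$ is at most the reach and the convexity radius of $\Xset$, one has $4\disth(\Xs,\Xset)\leq\delta$, and the filter varies by less than $gr$ between sample points at distance at most $\delta$. These conditions hold w.h.p., so $\dper(\Map_n,\Reeb_{\hat f}(\Xset))=O_\p(t_n)$, and likewise for the resample.

In case (ii), this bound and~\eqref{eq:avhat} allow us to replace $\Map_n$ and $\ADg_n$ by $\Reeb_{\hat f}(\Xset)$, and $\Map_n^*$ by $\Reeb_{\hat f^*}(\Xset)$, at a cost $o_\p(\nu_n)$. In case (iii), \eqref{eq:avhat} allows the same replacements for $\ADg_n$ and $\ADg_n^*$. By~\eqref{eq:gauss} and (F2), the error divided by $\nu_n$ and its bootstrap version then have the same limit law, namely that of the sup norm of a nonzero centered Gaussian vector. This law has no atom. So the $\p^*$-probability that the bootstrap error is smaller than the true error is asymptotically uniform on $[0,1]$, and the analogue of~\eqref{eq:cover} concludes the proof. \qed

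\end{document}
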